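\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Assh}{Assh}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cd}{cd}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}
\newcommand{\pf}{\par\smallskip\noindent Proof: }
\newcommand{\done}{\hfill$\square$}

\begin{document}

\noindent{\LARGE Matlis duals of top local cohomology modules:\\ the sharp dimension bounds}
{\renewcommand{\thefootnote}{}\footnotetext{MSC: 13D45, 13C05, 13D22. Key words: local cohomology, Matlis duality, associated prime ideals, mixed characteristic.}}

\bigskip\noindent
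\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
Abstract: Let $I$ be an ideal of a $d$-dimensional noetherian local ring $R$ such that $H^i_I(R)=0$ for all $i>c$, where $c\ge1$. Section 1 reduces the computation of the associated primes of the Matlis dual of $H^c_I(R)$ to a question about annihilation by integers. In section 2 we prove that, in every characteristic, these primes are exactly the $P$ with $H^c_I(R/P)\neq0$, provided that $\dim(R/I)\le3$, or $c\ge d-2$, or $c\le2$. Hellus and St\"uckrad had treated the case $\dim(R/I)=1$, $c=d-1$, $R$ complete. In section 3 we show that none of the three bounds can be relaxed. There are six-dimensional counterexamples in every residue characteristic $p>0$, and one in $\Z_2[[x_1,\dots,x_5]]$.

\section*{0. Introduction and Motivation}

The number of equations that define an ideal $I$ up to radical is at least the cohomological dimension
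\[
\cd(I,R)=\sup\{i\mid H^i_I(R)\ne0\}.
\]
Whether given equations attain this bound can often be read off from a Matlis dual. Let $(R,\m)$ be a noetherian local ring, $E$ an injective hull of $R/\m$, and $D=D_R=\Hom_R(-,E)$. Suppose that $x_1,\dots,x_c\in I$ is an $R$-regular sequence and that $\cd(I,R)\le c$. By a theorem of Hellus (see \cite[section 3]{H2}), the $x_i$ generate $I$ up to radical exactly when they form a regular sequence on $D(H^c_I(R))$. One therefore wants to know the associated primes of this module. For $c\ge1$ and $\cd(I,R)\le c$ the expected answer is
\[
\Ass_R(D(H^c_I(R)))=\{P\in\Spec(R)\mid H^c_I(R/P)\neq0\}.\tag{$*$}
\]
Hellus \cite{H1} conjectured this for ideals generated by $c$ elements. If $R$ is a domain, $(*)$ implies that $H^c_I(R)$ is zero or faithful, as asked by Hochster \cite[Question 6]{Ho}.

Put $d=\dim(R)$. The main theorem of Hellus and St\"uckrad \cite[2.5]{HS} amounts to $(*)$ for $R$ complete, $\dim(R/I)=1$ and $c=d-1$. For attached primes in degree $d-1$ see \cite{ASN}. Degree $d-2$ was studied for power series rings over a field in \cite{H2}, where only some of the primes of height one could be decided. For regular rings containing a field, the zero ideal is associated to the dual of every non-zero $H^i_I(R)$ with $I\ne0$; see \cite{LY} in prime characteristic, \cite{Ma} in characteristic zero, and \cite{BE2} for further cases. Hochster and Jeffries \cite{HJ} proved faithfulness for domains of prime characteristic when $I$ has $c$ generators. On the other hand, $(*)$ is false in mixed characteristic. Datta, Switala and Zhang \cite{DSZ} found an example with $d=7$, $c=4$ and $\dim(R/I)=4$ in which $H^c_I(R)$ is non-zero and killed by $2$. Our aim is to find out exactly how far the theorem of Hellus and St\"uckrad, which has no hypothesis on the characteristic, extends.

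In section 1 we show that annihilation by an integer is the only obstruction to $(*)$ (theorem 1.6). In particular there is no obstruction if $R$ contains a field.

In section 2 we deal with mixed characteristic. The main result (theorem 2.4) is that \emph{$(*)$ holds for every noetherian local ring, complete or not, as soon as}
\[
\dim(R/I)\le3\qquad\text{or}\qquad c\ge d-2\qquad\text{or}\qquad c\le2 .
\]
In particular it holds for all ideals in all local rings of dimension at most five. In degree $d-2$ the proof lifts Frobenius powers of formal functions along $V(I)$. In degree $2$ it uses the absolute integral closure and Andr\'e's direct summand theorem \cite{An}.

In section 3 we show that this is optimal (theorem 3.4). For every prime $p$ and all $c\ge3$, $d\ge c+3$, formula $(*)$ fails for a $c$-generated ideal with $\dim(R/I)=d-c+1$ in a normal Cohen-Macaulay domain of residue characteristic $p$. Thus $(*)$ is true for all rings and ideals with given $d$ and $c$ if and only if
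\[
\min(c,\,d-c)\le2,
\]
and it is true for all rings and ideals with given $\dim(R/I)$ if and only if $\dim(R/I)\le 3$. Both statements remain correct if only regular rings are admitted.

\section*{1. Preliminaries}

Local rings are noetherian. We use the standard facts on local cohomology in \cite{BS}. In particular, if $\cd(I,R)\le c$, then $H^i_I$ vanishes on all modules for $i>c$, and
\[
H^c_I(N)=H^c_I(R)\otimes_RN,\qquad \Hom_R(R/P,D(H^c_I(R)))=D_{R/P}(H^c_I(R/P))\tag{1}
\]
for every module $N$ and every prime $P$. We say that an integer is non-zero in $R$, or lies in $P$, if its image in $R$ has this property. Part (i) of the first lemma is a form of Gruson's theorem \cite[4.1]{Va}.

\head{1.1 Lemma}
Let $R$ be a noetherian ring and $H$ an $R$-module.

(i) Let $N,N'$ be finitely generated with $\Supp(N')\subseteq\Supp(N)$. If $r\in R$ kills $H\otimes_RN$, then a power of $r$ kills $H\otimes_RN'$. In particular $H\otimes_RN=0$ implies $H\otimes_RN'=0$.

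(ii) If $P$ is a minimal prime of $\Ann(H)$, then $\Ann(H/PH)=P$.

\pf (i) Let $N''\subseteq N'$ be maximal such that a power of $r$ kills $H\otimes N''$. If $N''\ne N'$, the condition on supports gives a non-zero map $N\to N'/N''$. By right exactness of $H\otimes-$, the preimage in $N'$ of its image contradicts the maximality of $N''$.

(ii) There are $t\notin P$ and $n$ with $tP^nH=0$. If $sH\subseteq PH$, then $ts^nH=0$, so $s\in P$.\done

\head{1.2 Lemma}
Let $R$ be a local domain. There are finitely many injective local homomorphisms $R\to R_j$ into complete normal local domains with algebraically closed residue fields such that:

(i) $\dim(R_j/IR_j)\le\dim(R/I)$ for every proper ideal $I$, including $I=0$.

(ii) If $H$ is an $R$-module and $r\in R$ kills every $H\otimes_RR_j$, then a power of $r$ kills $H$.

\pf Choose a flat local map $R\to S$ with $S$ complete, $\m S$ maximal and $S/\m S$ algebraically closed \cite[$0_{\rm III}$, 10.3.1]{EGA}. Let the $R_j$ be the normalizations of the quotients of $S$ by its minimal primes. They are finite over $S$, and flatness gives injectivity and (i). For (ii), apply lemma 1.1 (i) over $S$ with $N=\bigoplus R_j$ and $N'=S$, and use faithful flatness.\done

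\bigskip
The next lemma passes from annihilators to associated primes. Results of this kind under a countability hypothesis are due to Z\"oschinger \cite{Zo}; see also \cite[section 2]{H2}.

\head{1.3 Lemma}
Let $R$ be a complete local domain and $H$ a faithful torsion $R$-module. Then $0\in\Ass_R(D(H))$.

\pf Suppose that $D(H)$ is a torsion module. Let $B$ be the set of all $e\in E$ with the following property: for every $\psi\in D(H)$ and every finitely generated $F\subseteq H$ there is $\psi'\in D(H)$ with $\psi'|_F=\psi|_F$ and $e\in\psi'(H)$. Applying this twice, and adding a preimage of the first element to $F$ in between, shows that $B$ is a submodule.

We have $B\ne E$. Otherwise, since $E$ is countably generated, the same procedure yields an ascending chain of finitely generated $F_n\subseteq H$ and a surjection $\bigcup F_n\to E$. Any extension of it to $H$ would have annihilator zero. By Matlis duality, therefore, $\mathfrak b=\Ann(B)\neq0$.

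Put $B'=(B:_E\m)$. The vector space $B'/B$ has finite dimension because $E$ is artinian. For a submodule $G\subseteq E$ let $[G]$ be the image of $G\cap B'$ in $B'/B$. Since $E$ is $\m$-torsion, $[G]\ne0$ whenever $G\not\subseteq B$. For $0\ne a\in R$ put
\[
W(a)=\sum_{\chi\in D(H)}[\chi(aH)].
\]
As $\mathfrak baH\neq0$, some $\chi$ satisfies $\chi(aH)\not\subseteq B$. So $W(a)\ne0$. Since $W(aa')\subseteq W(a)\cap W(a')$, a space $W(a)$ of minimal dimension is contained in all the others. Choose $e\in B'\setminus B$ whose class lies in every $W(a)$. We obtain a contradiction by showing that $e\in B$.

Let $\psi$ and $F$ be given. Among the maps that agree with $\psi$ on $F$, choose $\varphi$ with $\dim[\varphi(H)]$ maximal. Choose a finitely generated $F'\supseteq F$ with $[\varphi(F')]=[\varphi(H)]$, and $b\ne0$ with $bF'=0$ and $b\varphi=0$. For any $\chi\in D(H)$, the map $\varphi+b\chi$ agrees with $\varphi$ on $F'$ and sends $bH$ onto $\chi(b^2H)$. Maximality forces $[\chi(b^2H)]\subseteq[\varphi(F')]$. Hence $W(b^2)\subseteq[\varphi(F')]$, so $e=\varphi(f)+e_0$ with $f\in F'$ and $e_0\in B$. Some $\psi'$ agrees with $\varphi$ on $F'$ and has $e_0$ in its image. Then $\psi'|_F=\psi|_F$ and $e\in\psi'(H)$.\done

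\bigskip
The following lemma adapts the usual proof, by differential operators, that non-zero local cohomology modules of regular rings containing a field are faithful; see \cite{BE1,Ly}.

\head{1.4 Lemma}
Let $R$ be a complete normal local domain with algebraically closed residue field. Let $P$ be a prime of height one such that $R/P$ and $R$ have the same characteristic. If $J=\Ann(H^c_I(R))\neq0$, then $J\not\subseteq P$.

\pf Let $v$ be the valuation of $R_P$. Choose $r\in J$ with $v(r)$ minimal.

Suppose first that $R$ has characteristic zero. Choose $t\in P$ with $v(t)=1$. If the residue field has characteristic $p>0$, then $p\notin P$, and we choose $t$ outside the minimal primes of $pR$. By Cohen's theorem, $R$ is finite over a power series ring $A$, over a field or a Cohen ring, that has $t$ as one of its variables. We have $P\cap A=tA$. The map $A_{tA}\to R_P$ preserves a uniformizer and has a separable residue field extension, so it is essentially \'etale. Thus $\partial/\partial t$ extends to a derivation of $R_P$. For a suitable $s\notin P$, the derivation $\delta=s\,\partial/\partial t$ maps $R$ into $R$. It acts on the \v Cech complex, and hence on $H^c_I(R)$, subject to the Leibniz rule. So $\delta(J)\subseteq J$. If $v(r)>0$, then $v(\delta r)=v(r)-1$, which is impossible.

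Now let $R$ have characteristic $p$, and choose $q=p^e>v(r)$. The ring $R$ is finite over its subring $R^q$ of $q$-th powers. So $R_P$ is free over the discrete valuation ring $(R_P)^q$, and $r$ is part of a basis. Choose a linear form $\lambda$ with $\lambda(r)=1$. For a basis $(e_i)$ with dual basis $(e_i^*)$ we have $\mathrm{id}=\sum_i(e_i\lambda)\circ r\circ e_i^*$ on $R_P$. Clearing denominators gives
\[
s\cdot\mathrm{id}=\sum_i\alpha_i\circ r\circ\beta_i\qquad\text{with } s\notin P,\quad \alpha_i,\beta_i\in\End_{R^q}(R).
\]
The ring $\End_{R^q}(R)$ acts on the \v Cech complex of the $q$-th powers of a set of generators of $I$, and hence on $H^c_I(R)$. Therefore $s\in J$.\done

\head{1.5 Lemma}
Let $R$ be a local domain and $\cd(I,R)\le c$. If $H=H^c_I(R)$ is not faithful, then it is killed by an integer that is non-zero in $R$.

\pf We use induction on $\dim(R)$. By lemma 1.2 and (1) we may assume that $R$ is complete and normal with algebraically closed residue field. Suppose that $J=\Ann(H)\ne0$ contains no integer that is non-zero in $R$. Then the same is true for some minimal prime $P$ of $J$. By lemma 1.4, $P$ has height at least two. Let $Q\subset P$ be a prime of height one. Then $J\not\subseteq Q$, so $H/QH=H^c_I(R/Q)$ is not faithful over $R/Q$. By induction it is killed by an integer $n\notin Q$. This integer kills $H/PH$, so $n\in P$ by lemma 1.1 (ii). This contradicts the choice of $P$.\done

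\head{1.6 Theorem}
Let $R$ be a local ring, $c\ge1$ and $\cd(I,R)\le c$. Then
\[
\Ass_R(D(H^c_I(R)))=\{P\in\Spec(R)\mid n\,H^c_I(R/P)\ne0\text{ for every integer }n\notin P\}.
\]
In particular $(*)$ holds if $R$ contains a field.

\pf By (1) it suffices to consider the prime $P=0$ of a domain $R$. Put $H=H^c_I(R)$. If $0\in\Ass(D(H))$, then $H$ is faithful.

Conversely, assume that no integer that is non-zero in $R$ kills $H$. By lemma 1.1 (i) over $\hat R$ and faithful flatness, the same holds for $H'=H^c_I(\hat R/Q)$ for some minimal prime $Q$ of $\hat R$. Note that $Q\cap R=0$. By lemma 1.5, $H'$ is faithful over $\hat R/Q$. Since $c\ge1$ and $H'\neq0$, we have $I\not\subseteq Q$, so $H'$ is a torsion module over $\hat R/Q$. Lemma 1.3 now gives
\[
R\subseteq\hat R/Q\hookrightarrow D_{\hat R}(H')\subseteq D_{\hat R}(H\otimes_R\hat R)=D_R(H).\tag*{$\square$}
\]

\section*{2. Results}

By theorem 1.6, we have to decide when a non-zero top local cohomology module of a domain of mixed characteristic can be killed by a power of $p$.

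We start with a generic form of the duality between local cohomology and formal functions; compare \cite{Og,Sc}. Let $A$ be a complete local ring, $I$ a proper ideal, and $y_1,\dots,y_s$ generators of the maximal ideal $\m$. Let $C_i(A)$ and $C_{ij}(A)$ be the $I$-adic completions of $A_{y_i}$ and $A_{y_iy_j}$. Put
\[
C(A)=\prod_iC_i(A),\qquad B(A)=\{(f_i)\in C(A)\mid f_i=f_j\text{ in }C_{ij}(A)\text{ for all }i,j\}.
\]
The $A$-algebra $C(A)$ is flat, and its formation commutes with passage to quotients of $A$.

\head{2.1 Lemma}
Assume in addition that $A$ has a unique minimal prime $P$ and that $A_P$ is Gorenstein. Put $e=\dim(A)$. Then
\[
D(H^{e-1}_I(A))_P\cong (B(A)/A\cdot1)_P .
\]

\pf Let $\omega$ be the normalized dualizing complex of $A$. Then $\omega_P\cong A_P[e]$. So there is a morphism $A[e]\to\omega$ such that the cohomology of its cone is killed by an element outside $P$. A power of this element kills the kernel and the cokernel of $H^{e-1}_I(A)\to H^{-1}_I(\omega)$. Hence the Matlis duals of these two modules agree after localization at $P$. By local duality,
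\[
D(H^{-1}_I(\omega))=D\bigl(\varinjlim_n\Ext_A^{-1}(A/I^n,\omega)\bigr)=\varprojlim_nH^1_\m(A/I^n).
\]
We have $H^1_\m(A/I^n)=B_n/A_n$, where $B_n$ is the module of sections of $A/I^n$ on the punctured spectrum and $A_n$ is the image of $A/I^n$ in $B_n$. Also $\varprojlim B_n=B(A)$. The system $(A_n)$ is surjective, so $\varprojlim B_n/A_n=B(A)/\varprojlim A_n$. Finally, $A\to\varprojlim A_n$ is onto, because the kernels $H^0_\m(A/I^n)$ of $A/I^n\to A_n$ have finite length.\done

\head{2.2 Theorem}
Let $R$ be a $d$-dimensional complete normal local domain of characteristic zero and residue characteristic $p>0$. Let $c\ge\max(1,d-2)$ and $\cd(I,R)\le c$. If $H=H^c_I(R)$ is killed by a power of $p$, then $H=0$.

\pf Suppose that $p^kH=0$ and $H\ne0$. Then $H\otimes R/p^kR\neq0$. By lemma 1.1 (i) there is a minimal prime $P$ of $pR$ with $H^c_I(R/P)\neq0$. In particular $c\le d-1$. The ring $R_P$ is a discrete valuation ring, so we can choose $n$ with $p^k\notin P^nR_P$. Put
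\[
A=R/P^n,\qquad \bar A=R/P,\qquad e=d-1.
\]
Then $A_P$ is an artinian Gorenstein ring in which $p^k\ne0$, whereas $p^kH^c_I(A)=0$ by (1).

If $c=e$, then $I+P$ is $\m$-primary by the Hartshorne-Lichtenbaum theorem. So $D(H^c_I(A))$ is the canonical module of $A$. Its localization at $P$ is $A_P$, which is a contradiction.

Now let $c=e-1$. Let $K$ be the fraction field of $\bar A$ and put $L=C(\bar A)\otimes_{\bar A}K$. Since $\bar A$ contains a field, theorem 1.6 shows that $D(H^{e-1}_I(\bar A))\otimes K\neq0$. By lemma 2.1 there is $\bar f=(\bar f_i)\in B(\bar A)$ whose image in $L$ does not lie in $K\cdot1$. Thus $1$ and $\bar f$ are linearly independent over $K$.

Put $q=p^{n-1}$. We claim that $1$ and $\bar f^{\,q}$ are also linearly independent over $K$. The ring $\bar A$ is excellent, so the maps $\bar A_{y_i}\to C_i(\bar A)$ are regular \cite[IV, 7.8.3 (v)]{EGA}. Hence $L\otimes_KK'$ is reduced for every finite extension $K'$ of $K$. Suppose that $\bar f^{\,q}=\alpha\in K$, and take $K'=K(\alpha^{1/q})$. Then $\bar f-\alpha^{1/q}$ is nilpotent in $L\otimes_KK'$, hence zero. This contradicts the independence of $1$ and $\bar f$, and proves the claim.

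Lift each $\bar f_i$ to $f_i\in C_i(A)$. Then $f_i\equiv f_j$ modulo $PC_{ij}(A)$. Because $p\in P$, a congruence $a\equiv b$ modulo $P^r$ with $r\ge1$ implies $a^p\equiv b^p$ modulo $P^{r+1}$. So $f_i^q=f_j^q$ in $C_{ij}(A)$, and $g=(f_i^q)$ belongs to $B(A)$.

The module $C(A)_P$ is flat over the artinian local ring $A_P$, and its reduction modulo $P$ is $L$. It is therefore free, and by the claim $1$ and $g$ are part of a basis. Consequently $p^kg\notin A_P\cdot1$, and $p^k$ does not kill $(B(A)/A\cdot1)_P$. By lemma 2.1 it does not kill $H^{e-1}_I(A)$, a contradiction.\done

\head{2.3 Theorem}
Let $R$ be a complete normal local domain of characteristic zero and residue characteristic $p>0$, and let $\cd(I,R)\le2$. If $H=H^2_I(R)$ is killed by a power of $p$, then $H=0$.

\pf Let $p^kH=0$ with $k\ge1$. The ring $R$ is finite over a power series ring $A$ over a Cohen ring. By (1) and lemma 1.1 (i) we may replace $R$ by its integral closure in a finite extension of its fraction field. So we may assume that the fraction field of $R$ is Galois over that of $A$.

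Let $R^+$ be the integral closure of $R$ in an algebraic closure of its fraction field. Fix a compatible system of $p$-power roots of $p$, so that $p^\alpha\in R^+$ is defined for $0\le\alpha\in\Z[1/p]$. Put
\[
\mathfrak t=\bigcup_{\alpha>0}p^\alpha R^+=\sqrt{pR^+},\qquad H^+=H^2_I(R^+)=H\otimes_RR^+ .
\]

\emph{Step 1: $H\otimes_R\mathfrak t=0$.} We may assume $I=(a_1,\dots,a_s)$ with all $a_i\ne0$. Then $H^+$ is the module of \v Cech cocycles $(\eta_{ij})$, $\eta_{ij}\in R^+_{a_ia_j}$, modulo the coboundaries $(f_i-f_j)$, $f_i\in R^+_{a_i}$. Fix an integer $r\ge0$ and put $q=p^{r+k}$. We claim:
\[
\text{if }\alpha\ge p^{-r}\text{ and }p^\alpha H^+=0,\text{ then }p^{\alpha-1/q}H^+=0.\tag{2}
\]
Let $\eta$ be a cocycle and write $p^\alpha\eta_{ij}=f_i-f_j$. A congruence $f\equiv f'$ modulo $p^\beta$ implies $f^p\equiv f'^{\,p}$ modulo $p^{\min(p\beta,\,\beta+1)}$. Using this $r+k$ times, starting from $\beta=p^{-r}$, we get
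\[
f_i^q-f_j^q=p^{k+1}\theta_{ij}\qquad\text{with }\theta_{ij}\in R^+_{a_ia_j}.
\]
The family $\theta$ is a cocycle, so $p^k\theta_{ij}=g_i-g_j$ with $g_i\in R^+_{a_i}$. Thus $g=f_i^q-pg_i$ does not depend on $i$. Let $h$ be a $q$-th root of $g$. Each $R^+_{a_i}$ is integrally closed in an algebraically closed field, so it contains $h$. Moreover $(f_i-h)^q\in pR^+_{a_i}$, so it also contains $f_i'=(f_i-h)/p^{1/q}$. Now $p^{\alpha-1/q}\eta_{ij}=f_i'-f_j'$, which proves (2).

Starting from $\alpha=k$, repeated use of (2) shows that $p^\alpha H^+=0$ for $\alpha=p^{-r}$. As $r$ was arbitrary, this holds for all $\alpha>0$. The module $H\otimes\mathfrak t$ is generated by elements $x\otimes p^{\alpha+\beta}z$ with $\alpha,\beta>0$, $x\in H$, $z\in R^+$. Such an element is the image of $p^\alpha(x\otimes z)=0$ under the map induced by $p^\beta\colon R^+\to\mathfrak t$. This completes step 1.

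\emph{Step 2: $H/PH=0$ for every minimal prime $P$ of $pR$.} The ring $A'=A[p^{1/p}]$ is complete and regular. Andr\'e's theorem \cite{An} says that a regular ring is a direct summand of each of its module-finite extension rings. So $A'\to R^+$ is pure. It even splits, because $A'$ is a Matlis dual and hence pure-injective. The $A$-module $A'$ is free with basis $p^{i/p}$, $0\le i<p$. Composing a retraction with the coefficient of $p^{1/p}$ gives an $A$-linear map $\sigma\colon R^+\to A/pA$ with $\sigma(p^{1/p})=1$. Consider the $R$-linear map
\[
\tilde\sigma\colon\mathfrak t\to\Hom_A(R,A/pA),\qquad \tilde\sigma(z)(x)=\sigma(xz).
\]
Its image is non-zero, finitely generated, and torsion-free over $A/pA$. So there is $z\in\mathfrak t$ such that $P'=\Ann_R(\tilde\sigma(z))$ is a prime lying over $pA$.

The Galois group acts transitively on the primes over $pA$. Hence there is an $A$-automorphism $\gamma$ of $R^+$ with $\gamma(R)=R$ and $\gamma(P)=P'$. It preserves $\mathfrak t=\sqrt{pR^+}$. If we replace $\sigma$ by $\sigma\circ\gamma$ and $z$ by $\gamma^{-1}(z)$, then $P'$ is replaced by $P$. Thus $\mathfrak t$ has a finitely generated quotient $N$ with $P\in\Supp(N)$. By step 1, $H\otimes N=0$, and so $H/PH=0$ by lemma 1.1 (i).

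By step 2 and lemma 1.1 (i) we conclude $H=H\otimes R/p^kR=0$.\done

\head{2.4 Theorem}
Let $R$ be a $d$-dimensional local ring, $I$ a proper ideal, $c\ge1$ and $\cd(I,R)\le c$. Assume that
\[
\dim(R/I)\le3\qquad\text{or}\qquad c\ge d-2\qquad\text{or}\qquad c\le2 .
\]
Then
\[
\Ass_R(D(H^c_I(R)))=\{P\in\Spec(R)\mid H^c_I(R/P)\neq0\}.
\]

\pf By theorem 1.6 we must show that $H^c_I(R/P)$ vanishes if it is killed by an integer $n\notin P$. Each of the three hypotheses passes to $R/P$, and from there to the rings of lemma 1.2. So we may assume that $R$ is a complete normal domain, that $P=0$, and that $I\ne0$. There is nothing to prove if $n$ is a unit. Otherwise $R$ has mixed characteristic and $H=H^c_I(R)$ is killed by some $p^k$.

Theorems 2.2 and 2.3 settle the cases $c\ge d-2$ and $c=2$. It remains to consider the case $c=1$, and the case in which $\dim(R/I)\le3$ and $c\le d-3$. Let $Q$ be a minimal prime of $I$, of height $h=d-\dim(R/Q)\ge1$. Then $H^h_I(R)_Q=H^h_{QR_Q}(R_Q)\ne0$, so $h\le c$. In both remaining cases this forces $h=c$. But then
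\[
0\neq H_Q=H_Q/p^kH_Q=H^h_{QR_Q}(R_Q/p^kR_Q),
\]
which is impossible because $R_Q/p^kR_Q$ is zero or has dimension less than $h$.\done

\head{2.5 Corollary}
(i) Formula $(*)$ holds in every local ring of dimension at most five.

(ii) If $R$ is a domain in theorem 2.4, then $H^c_I(R)$ is zero or faithful.

(iii) In the situation of theorem 2.4, every finitely generated module $M$ satisfies
\[
\Ass_R(D(H^c_I(M)))=\{P\in\Supp(M)\mid H^c_I(R/P)\ne0\}.
\]

(iv) Let $R$ be complete of dimension $d\ge2$, and let $J$ be any proper ideal with $H^d_J(R)=0$. Then
\begin{align*}
\Ass_R(D(H^{d-1}_J(R)))={}&\{P\mid\dim(R/P)=d-1,\ \dim(R/(P+J))=0\}\\
&\cup\{Q\in\Assh(R)\mid H^{d-1}_J(R/Q)\ne0\},
\end{align*}
where $\Assh(R)$ is the set of primes $Q$ with $\dim(R/Q)=d$.

\pf Parts (i) and (ii) are immediate. For (iii), note that $D(H^c_I(M))=\Hom_R(M,D(H^c_I(R)))$ by (1), and that $\Ass\Hom_R(M,N)=\Supp(M)\cap\Ass(N)$. Part (iv) follows from the vanishing theorems of Grothendieck and of Hartshorne-Lichtenbaum.\done

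\head{2.6 Remarks}
(i) If $\dim(R/J)=1$ in corollary 2.5 (iv), then the second set is all of $\Assh(R)$. Indeed, for $Q\in\Assh(R)$ the ideal $J(R/Q)$ has dimension one by the Hartshorne-Lichtenbaum theorem, so it has a minimal prime of height $d-1$. This recovers \cite[2.5]{HS}.

(ii) The restriction $c\ge1$ is necessary. If $R$ is a discrete valuation ring and $I=0$, then $D(H^0_I(R))=E$, and the zero ideal is not associated to $E$.

\section*{3. Examples}

Formula $(*)$ fails at $P=0$ whenever $R$ is a domain of characteristic zero and $H^c_I(R)$ is non-zero and killed by $p$. As in \cite{DSZ}, we obtain such modules from torsion in simplicial cohomology. To reach dimension six we need ideals that are not monomial.

Let $\Lambda=\Z_{(p)}$, let $V$ be a finite set of variables, and put $S=\Lambda[V]$. For a simplicial complex $\Delta$ on $V$, let $\mathfrak a_\Delta\subseteq S$ be generated by the monomials $\prod_{v\notin\tau}v$ with $\tau\in\Delta$. For $W\subseteq V$, let $\Delta_W$ be the induced subcomplex. The following is Musta\c t\u a's formula \cite{Mu}, with $\Lambda$ in place of a field.

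\head{3.1 Lemma}
Let $a\in\Z^V$ and $W=\{v\mid a_v<0\}$. For $i\ge3$ there are isomorphisms
\[
H^i_{\mathfrak a_\Delta}(S)_a\cong H^{i-2}(\Delta_W;\Lambda),
\]
compatible with inclusions of simplicial complexes.

\pf Use the \v Cech complex on the given generators. In degree $a$, the summand indexed by a non-empty set $\Sigma\subseteq\Delta$ is $0$ if $W\cap\bigcap_{\tau\in\Sigma}\tau\ne\emptyset$, and is $\Lambda$ otherwise. The sets of the first kind form the nerve $\mathcal N$ of the covering of $\Delta_W$ by the simplices $\tau\cap W$. Let $X$ be the full simplex with vertex set $\Delta$. The module in question is then $H^{i-1}(X,\mathcal N;\Lambda)=H^{i-2}(\mathcal N;\Lambda)$. Now apply the nerve theorem. All these identifications are natural in $\Delta$.\done

\head{3.2 Theorem}
In $R=\Z_2[[x_1,\dots,x_5]]$, with indices taken modulo $5$, let
\[
I=(x_ix_{i+1}x_{i+3}\mid i\in\Z/5)\ \cap\ (x_1x_2+x_3x_4+x_5x_1,\ \ x_2x_3+x_4x_5+x_5x_1).
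\]
Then $\dim(R/I)=4$, $\cd(I,R)=3$, and $H^3_I(R)$ is killed by $2$.

\pf We work in $S=\Z_{(2)}[x_1,\dots,x_5]$ and write $I=\mathfrak a\cap\mathfrak b$ as in the statement. Both ideals have height two, which gives the dimension. Let $\Delta$ be the M\"obius band with triangles $\{i,i+1,i+2\}$. Its boundary $\Gamma$ is the pentagon with edges $\{i,i+2\}$. Then $\mathfrak a=\mathfrak a_\Gamma$, and $\mathfrak c=\mathfrak a_\Delta$ is generated by the $y_i=x_ix_{i+1}$.

We check that $\sqrt{\mathfrak a+\mathfrak b}=\mathfrak c$. Clearly $\mathfrak a+\mathfrak b\subseteq\mathfrak c$. Let $Q\supseteq\mathfrak a+\mathfrak b$ be a prime. The set $\{i\mid x_i\notin Q\}$ contains no triple $\{i,i+1,i+3\}$, so it lies in some $\{j-1,j,j+1\}$. Hence $y_i\in Q$ for $i\ne j-1,j$. The coefficient vectors of $y_1,\dots,y_5$ in the two generators of $\mathfrak b$ are
\[
(1,0),\ (0,1),\ (1,0),\ (0,1),\ (1,1).
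\]
Any two cyclically adjacent ones have determinant $\pm1$. So $y_{j-1},y_j\in Q$ as well.

The group $H^2(\Delta_W)$ is a quotient of $H^2(\Delta)=0$, because $\Delta$ is two-dimensional. By lemma 3.1 we have $H^i_{\mathfrak c}(S)=H^i_{\mathfrak a}(S)=0$ for $i\ge4$. Also $H^i_{\mathfrak b}(S)=0$ for $i\ge3$. The Mayer-Vietoris sequence gives $\cd(I,S)\le3$ and
\[
H^3_I(S)\cong\operatorname{coker}\bigl(H^3_{\mathfrak c}(S)\to H^3_{\mathfrak a}(S)\bigr).
\]
In degree $a$ this is the cokernel of $H^1(\Delta_W)\to H^1(\Gamma_W)$. If $W\ne V$, the target vanishes. If $W=V$, the map is multiplication by $\pm2$ on $\Lambda$. So the cokernel is a non-zero $\Z^5$-graded module killed by $2$. Being graded, it has $(2,x_1,\dots,x_5)$ in its support, and the theorem follows by flat base change.\done

\bigskip
The next construction works for every $p$ and needs only three generators. It combines the method of Schmitt and Vogel \cite{SV} with a Mayer-Vietoris device from \cite{HKM} (in the form given in \cite{HJ}), and then lowers the dimension by passing to a Segre product.

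\head{3.3 Theorem}
For every prime $p$ there are a six-dimensional complete normal Cohen-Macaulay local domain $R$, of characteristic zero and residue characteristic $p$, and a three-generated ideal $I$ with $\dim(R/I)=4$, such that $H^3_I(R)$ is non-zero and killed by $p$.

\pf Let $n=3p$ and $V=V_1\cup V_2$, where $V_1=\{u_1,u_2,u_3\}$ and $V_2=\{w_1,\dots,w_n\}$. The indices are taken modulo $3$ and $n$ respectively. Consider the oriented triangles
\[
\sigma_j=[u_j,u_{j+1},w_j],\qquad \rho_j=[u_{j+1},w_{j+1},w_j]\qquad(j\in\Z/n).
\]
Let $K_0=\{\emptyset\}$, and let $K_1$ and $K_2$ be the sets of vertices and of edges of these triangles. Let $K_3$ consist of the triangles and the set $V_2$. Let $\Delta$ be the simplicial complex whose facets are the members of $K_3$.

\emph{Step 1: cohomology.} Let $\Delta'$ be the full simplex on $V_2$. The cochain complex of $(\Delta,\Delta')$ vanishes above degree two. The edges $[u_{j+1},w_j]$, $[u_j,w_j]$ and $[u_i,u_{i+1}]$ have the coboundaries
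\[
\sigma_j^*-\rho_j^*,\qquad \rho_{j-1}^*-\sigma_j^*,\qquad \sum_{j\equiv i\ (3)}\sigma_j^*,
\]
and the last sum has $p$ terms. Hence $H^2(\Delta,\Delta';\Lambda)=\Z/p$. For $W\subseteq V$, the complex $\Delta'_W$ is a simplex or empty. So $H^2(\Delta_W)=H^2(\Delta_W,\Delta'_W)$, and this is a quotient of $H^2(\Delta,\Delta')$. By lemma 3.1, $H^4_{\mathfrak a_\Delta}(S)$ is killed by $p$, and it is non-zero in every degree all of whose coordinates are negative.

\emph{Step 2: the ring.} Let $M\subseteq\Z^V$ be the lattice of all $a$ such that $j\mapsto a_{w_j}$, $1\le j\le n$, is given by a rational polynomial of degree at most two. It has rank six. Call $\sum_i a_{u_i}-\sum_j a_{w_j}$ the weight of $a$, and let $L\subseteq M$ be the sublattice of weight zero. It has rank five and contains the positive vector $a^0=(p,p,p;1,\dots,1)$. Grade $S$ by the free abelian group $G=\Z^V/L$. The part of degree zero is the normal affine semigroup ring
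\[
T=\Lambda[L\cap\mathbb N^V].
\]
Let $\mathfrak n\subseteq T$ be generated by $p$ and the non-constant monomials, and let $R$ be the completion of $T_{\mathfrak n}$. The ring $T/pT$ is Cohen-Macaulay of dimension five by Hochster's theorem \cite[6.3.5]{BH}. So $R$ is Cohen-Macaulay of dimension six. It is a normal domain because $T$ is normal and excellent.

\emph{Step 3: four equations.} There are an integer $N>0$ and monomials $m_\tau$, for $\tau\in K_0\cup\dots\cup K_3$, such that:
\begin{itemize}
\item the exponent of $m_\tau$ lies in $M$, and the variables dividing $m_\tau$ are exactly those in $V\setminus\tau$;
\item $m_\tau$ has weight $-N$ for $\tau\in K_0\cup K_1$, and weight $N$ for $\tau\in K_2\cup K_3$.
\end{itemize}
Indeed, for $\tau\neq V_2$ the set $\tau\cap V_2$ is $\emptyset$, $\{w_i\}$, $\{w_i,w_{i+1}\}$ with $1\le i<n$, or $\{w_n,w_1\}$. Correspondingly let
\[
\phi(j)=1,\qquad (j-i)^2,\qquad (j-i)(j-i-1),\qquad (j-1)(n-j).
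\]
The monomials $\mu=\prod_{u\in V_1\setminus\tau}u$ and $\nu=\prod_{j=1}^nw_j^{\phi(j)}$ are both non-constant. So $\mu^r\nu^s$ with $r,s\ge1$ can be given a weight of either sign. For $\tau=V_2$ take $u_1u_2u_3$. Passing to suitable powers makes the absolute values of all weights equal.

Put $f_i=\sum_{\tau\in K_i}c_\tau m_\tau$ for $0\le i\le3$. Here $c_\tau=1$ for $\tau\notin K_2$, and the $c_\tau\in1+p\Z$ for $\tau\in K_2$ are chosen so that $f_2$ and $f_3$ are coprime. This is possible: the $m_\tau$ with $\tau\in K_2$ have no common factor, so each irreducible factor of $f_3$ excludes only a proper rational subspace of coefficient vectors. The elements $f_0$ and $f_1$ are coprime too, since $f_0$ is a monomial and no variable divides $f_1$.

We have $\sqrt{(f_0,\dots,f_3)}=\mathfrak a_\Delta$. To see this, let $Q$ be a prime containing all $f_i$, and assume inductively that it contains all terms of the $f_j$ with $j<i$. Two different members $\tau,\tau'$ of $K_i$ meet in a member of some $K_j$ with $j<i$. So $m_{\tau\cap\tau'}$ divides a power of $m_\tau m_{\tau'}$, and $m_\tau m_{\tau'}\in Q$. Thus at most one term of $f_i$ lies outside $Q$. Since $f_i\in Q$, none does.

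\emph{Step 4: three equations.} The $f_i$ are $G$-homogeneous, and $\deg f_0=\deg f_1=-\deg f_2=-\deg f_3$. Therefore
\[
J=(f_0f_2,\ f_1f_3,\ f_0f_3+f_1f_2)
\]
is an ideal of $T$. The ideal $JS$ has the same radical as $(f_0,f_1)\cap(f_2,f_3)$. The Mayer-Vietoris sequence gives an isomorphism $H^3_J(S)\cong H^4_{\mathfrak a_\Delta}(S)$ of $G$-graded modules. In degree zero it reads
\[
H^3_J(T)\cong\bigoplus_{a\in L}H^4_{\mathfrak a_\Delta}(S)_a .
\]
By step 1 the right side is killed by $p$ and is non-zero in degree $-a^0$. It is an $L$-graded $T$-module, so $\mathfrak n$ lies in its support. Hence, for $I=JR$, the module $H^3_I(R)$ is non-zero and killed by $p$.

Finally, $JS$ has height two, so $H^i_J(S)=0$ for $i<2$. The same holds for the direct summand $T$, and hence for $R$. Thus $\dim(R/I)\le4$, and equality follows from theorem 2.4.\done

\head{3.4 Theorem}
Let $c\ge3$ and $d\ge c+3$. In each of the following classes there are a $d$-dimensional complete local domain $R$ and an ideal $I$ with $\cd(I,R)=c$ and $\dim(R/I)=d-c+1$ for which $(*)$ fails.

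(i) $R$ is normal and Cohen-Macaulay of any prescribed residue characteristic $p>0$, and $I$ is generated by $c$ elements.

(ii) $R$ is a power series ring over $\Z_2$.

\pf Let $(R_0,I_0)$ be the pair from theorem 3.3 or 3.2 respectively. Put
\[
R=R_0[[y_1,\dots,y_{c-3},z_1,\dots,z_{d-c-3}]],\qquad I=I_0R+(y_1,\dots,y_{c-3}).
\]
The only non-zero local cohomology module of $R$ with support in $(y)$ is $F=H^{c-3}_{(y)}(R)$. As an $R_0$-module it is a direct sum of copies of $R_0[[z]]$, hence faithfully flat. So $H^i_I(R)\cong H^{i-c+3}_{I_0}(R_0)\otimes_{R_0}F$ for all $i$. Thus $\cd(I,R)=c$, and $H^c_I(R)$ is non-zero and killed by $p$. Also $\dim(R/I)=4+(d-c-3)$.\done

\head{3.5 Remark}
Theorems 2.4 and 3.4 together decide every pair $(d,c)$ and every value of $\dim(R/I)$. In particular, six is the least dimension of a local domain with a top local cohomology module that is not faithful, and this remains so among regular rings. We have not decided whether a six-dimensional example can be regular and have odd residue characteristic.

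\end{document}
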